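\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Zonoid volumes are far from log-submodular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inequality $|A||A+B+C|\le |A+B||A+C|$ was recently disproved for zonoids in $\R^d$, $d\ge4$. We show that no dimension-free constant repairs it, even when $C$ is a segment: there are unconditional zonoids $A,B$ and a coordinate segment $C$ with
\[
|A||A+B+C|>\frac{\sqrt d}{288}\,|A+B||A+C|.
\]
The order $\sqrt d$ is optimal among all zonoids $A$ with a mirror symmetry in the direction of $C$. It follows that adding a zonoid can decrease the volume-to-surface-area ratio of a zonoid by a factor of order $\sqrt d$. We also obtain the factor $(13/12-o(1))^d$ for three arbitrary zonoids, and the factor $\pi^2/8-o(1)$ when $B$ and $C$ are both segments.
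\end{abstract}

\section{Introduction}

Finite Minkowski sums of segments are called \emph{zonotopes}, and their Hausdorff limits are called \emph{zonoids}. A finite measure $\mu$ on $\R^d$ with finite first moment generates the zonoid $Z(\mu)=\int[0,x]\,d\mu(x)$, whose volume is
\begin{equation}\label{eq:vol}
|Z(\mu)|=\frac1{d!}\int|\det(x_1,\dots,x_d)|\,d\mu(x_1)\cdots d\mu(x_d),
\end{equation}
see \cite[Theorem 5.3.2]{Sch} and \cite{Vit}. For zonoids $A,B,C\subset\R^d$ with $A$ full-dimensional, put
\[
R(A,B,C)=\frac{|A||A+B+C|}{|A+B||A+C|}.
\]
Fradelizi, Madiman and Zvavitch \cite{FMZ} conjectured that $R\le1$. In \cite{FMMZ} this was proved for $d\le3$ and shown to be equivalent to several other inequalities, among them the monotonicity of the volume-to-surface-area ratio, a question that goes back to \cite{DCT}. Skorupinski \cite{Sko} and, independently, Fradelizi, Hubard, Manui, Ndiaye, Wang and Zvavitch \cite{FHMNWZ} disproved the conjecture for $d\ge4$. The least number of generators of a counterexample was determined in \cite{ADS,FHMNWZ}.

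These counterexamples miss the inequality by a few percent. With long segments $B$ and $C$, the example of \cite{Sko} gives the ratio $49/48$. Examples in \cite{FHMNWZ} give $323/312$ in $\R^4$ and $28/27$ in $\R^5$. Their Cartesian powers give exponential growth with a base below $1.009$, but then neither $B$ nor $C$ is a segment. As far as we know, it was open whether $R$ is bounded when $C$ is a segment, which is the case that governs surface area.

\subsection{Results of this paper}

Let $c_d$ be the supremum of $R$ over zonoids in $\R^d$. Let $c_d'$ be the supremum when $C$ is a segment, and $c_d''$ the supremum when both $B$ and $C$ are segments. Our main result (Theorem~\ref{thm:main}) is that
\[
c_d'>\sqrt d/288 .
\]
The examples are unconditional, that is, symmetric in every coordinate hyperplane, and $C$ lies on a coordinate axis. In this class the order of growth is exact: Proposition~\ref{prop:mirror} gives $R\le\sqrt{2d}$ whenever $A$ is symmetric in a hyperplane orthogonal to $C$.

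Two further constructions (Theorems~\ref{thm:exp} and~\ref{thm:trig}) give
\[
\lim_{d\to\infty}c_d^{1/d}\ge\frac{13}{12},
\qquad
c_d''\ge\tau_d:=\frac{\pi^2}{8}\,\frac{\Gamma(\frac d2)^2}{\Gamma(\frac{d-1}2)\Gamma(\frac{d+1}2)}.
\]
Here $\tau_4=\pi/3$ already exceeds the ratios quoted above, and $\tau_d\to\pi^2/8$. Corollary~\ref{cor:main} collects the consequences for the related inequalities.

\paragraph{What remains open}
We do not know whether $R=O(\sqrt d)$ for a segment $C$ without the symmetry assumption, and we do not claim that $13/12$ or $\pi^2/8$ is optimal. The general upper bounds known to us are
\[
c_d\le(4/3+o(1))^d,\qquad c_d'\le\frac{(d+1)^2}{4d},\qquad c_d''\le\frac{2(d-1)}d.
\]
They come from expanding the volumes in the generators of $B$ and $C$ and applying the sharp local Loomis--Whitney inequality \cite{AAGJV} to each term. They hold for every convex body $A$.

\paragraph{Reduction to projections}
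Write $P_L$ for the orthogonal projection onto $L$. If $B$ is a unit cube in a subspace $U$, then $|K+tB|=t^{\dim U}(|P_{U^\perp}K|+o(1))$ as $t\to\infty$, where the volume of a projection is taken in its own dimension. So for unit cubes $B,C$ in orthogonal subspaces $U,V$,
\begin{equation}\label{eq:proj}
\lim_{t\to\infty}R(A,tB,tC)=\frac{|A|\,|P_{(U+V)^\perp}A|}{|P_{U^\perp}A|\,|P_{V^\perp}A|}.
\end{equation}
For a fixed unit vector $v$, let $\ell(K)=|K|/|P_{v^\perp}K|$ be the mean length of the chords of $K$ parallel to $v$. Since $|K+[0,tv]|=|K|+t|P_{v^\perp}K|$, we have
\begin{equation}\label{eq:chord}
R(A,B,[0,tv])=\frac{1+t/\ell(A+B)}{1+t/\ell(A)}.
\end{equation}
As $t$ goes from $0$ to $\infty$, this moves monotonically from $1$ to $\ell(A)/\ell(A+B)$. Both reductions are standard, compare \cite{FMMZ}.

\section{Mirror-symmetric zonoids}

We begin with the upper bound. A mirror symmetry introduces independent signs into \eqref{eq:vol}, and we can apply Khintchine's inequality $\E|\sum_j\varepsilon_ja_j|\ge(\frac12\sum_ja_j^2)^{1/2}$, whose constant is due to Szarek \cite{Sza}.

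\begin{proposition}\label{prop:mirror}
Let $A,B\subset\R^d$ be zonoids, where $A$ is full-dimensional and symmetric in a hyperplane orthogonal to $v$. Then $\ell(A)\le\sqrt{2d}\,\ell(A+B)$. Hence $R(A,B,C)\le\sqrt{2d}$ for every segment $C$ parallel to $v$.
\end{proposition}

\begin{proof}
Let $w$ be the width of $A$ in direction $v$. As $\ell(A)\le w$, it is enough to prove
\begin{equation}\label{eq:width}
|A+B|\ge\frac w{\sqrt{2d}}\,|P_{v^\perp}(A+B)|.
\end{equation}
Write vectors as $(y,s)\in v^\perp\times\R$, and translate $A$ so that it is invariant under $\rho(y,s)=(y,-s)$. If zonotopes $Z_n$ converge to $A$, then so do $\frac12(Z_n+\rho Z_n)$. By continuity we may therefore assume that $A$ and $B$ are zonotopes and that the generators of $A$ come in pairs $(y,s),(y,-s)$. Then $w$ is the sum of $|s|$ over the generators of $A$.

By \eqref{eq:vol}, $d!\,|A+B|$ is the sum of $|\det|$ over all ordered $d$-tuples $((y_j,s_j))_{j\le d}$ of generators of $A+B$. The determinant of a tuple is $\sum_js_jD_j$, where $D_j$ is, up to sign, the determinant of the $y_i$ with $i\ne j$. Let $J$ be the set of positions occupied by generators of $A$. Exchanging the generator at a position $j\in J$ with its partner changes the sign of $s_j$ and leaves all the $D_i$ unchanged. We may thus average each term over independent uniform signs $\varepsilon_j$. By symmetry of the signs, Khintchine's inequality and Cauchy--Schwarz,
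\[
\E\Big|\sum_{j\in J}\varepsilon_js_jD_j+\sum_{j\notin J}s_jD_j\Big|
\ge\E\Big|\sum_{j\in J}\varepsilon_js_jD_j\Big|
\ge\frac1{\sqrt{2d}}\sum_{j\in J}|s_j||D_j|.
\]
When the last sum is added up over all tuples, each of the $d$ positions contributes $w\,(d-1)!\,|P_{v^\perp}(A+B)|$. This proves \eqref{eq:width}. The bound on $R$ follows from \eqref{eq:chord}.
\end{proof}

\section{Unconditional zonoids}

We now show that Proposition~\ref{prop:mirror} is sharp up to a constant. The zonoid $A$ will contain as summands $k$ balls with a common vertical diameter, so that its vertical chords have length of order $k$. Adding a horizontal ellipsoid forces almost all of the balls towards their equators, and the typical chord shrinks to order $\sqrt k$. Letting the balls share coordinates along a tree keeps the dimension linear in $k$.

Let $k=2^r$ and let $T$ be the set of the $2k-1$ nodes of the complete binary tree with $k$ leaves. A node $i$ has a height $h(i)\in\{0,\dots,r\}$ and lies above $2^{h(i)}$ leaves. For a leaf $a$, let $I_a$ be the set of nodes on the path from $a$ to the root; it contains one node of each height. We work in $\R^{2k}=\R^T\times\R$, with $v$ the last coordinate vector. Let $D_a$ be the Euclidean unit ball of the coordinate subspace $\R^{I_a}\times\R$. Put
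\[
L_i=4^{h(i)+1},\qquad\sigma_i=20L_i,\qquad q(x)=\frac12\sum_{i\in T}\frac{x_i^2}{\sigma_i^2},
\]
and define the unconditional zonoids
\[
A=\sum_{i\in T}[-L_ie_i,L_ie_i]+\sum_aD_a,
\qquad
E=\{(x,0):q(x)\le\tfrac12\}.
\]
Write $A'=P_{v^\perp}A\subset\R^T$.

\begin{lemma}\label{lem:long}
$\ell(A)\ge k$.
\end{lemma}

\begin{proof}
Exactly $2^{h(i)}$ of the balls involve the coordinate $i$. Hence every chord of $A'$ parallel to $e_i$ has $i$-th coordinate range $[-L_i-s,L_i+s]$ for some $0\le s\le2^{h(i)}$. For $x$ uniform in $A'$ this gives
\[
\Prob(|x_i|>L_i)\le2^{h(i)}/L_i=2^{-h(i)-2}.
\]
Call a leaf $a$ \emph{free} if $|x_i|\le L_i$ for all $i\in I_a$. By the union bound, each leaf is free with probability at least $1/2$.

Write $x=b+\sum_ay_a$, where $|b_i|\le L_i$ and $y_a$ lies in the unit ball of $\R^{I_a}$. For each $i$ with $|x_i|\le L_i$, replace $b_i$ by $x_i$ and the $i$-th coordinate of every $y_a$ by $0$. This is another decomposition of the same kind, in which $y_a=0$ for all free leaves. So the chord of $A$ over $x$ has length at least twice the number of free leaves. Taking expectations proves the lemma.
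\end{proof}

\begin{lemma}\label{lem:short}
There is $t>0$ with $\ell(A+tE)\le144\sqrt k$.
\end{lemma}

\begin{proof}
We average over $t$, as in Hadwiger's formula for the Wills functional \cite{Had}. Define
\[
f(x)=\max_{y\in A'}e^{-q(x-y)},\qquad F(x,z)=\max_{y:\,(y,z)\in A}e^{-q(x-y)},
\]
with $F(x,z)=0$ if there is no such $y$. The set $\{F\ge e^{-s}\}$ is $A+\sqrt{2s}\,E$, and $\{f\ge e^{-s}\}$ is its projection. Therefore
\[
\int F=\int_0^\infty|A+\sqrt{2s}\,E|\,e^{-s}ds,\qquad
\int f=\int_0^\infty|P_{v^\perp}(A+\sqrt{2s}\,E)|\,e^{-s}ds,
\]
and it suffices to prove $\int F\le144\sqrt k\int f$. In the rest of the proof, $x$ is a random point with density $f/\int f$.

\smallskip
\emph{Step 1: the integral over $z$.}
Let $\bar x\in A'$ minimize $q(x-\bar x)$, and put
\[
\eta_i=\frac{x_i-\bar x_i}{\sigma_i^2},\qquad p_a=\Big(\sum_{i\in I_a}\eta_i^2\Big)^{1/2}.
\]
Thus $\eta=\nabla q(x-\bar x)$. By optimality, $\bar x$ maximizes $\langle\eta,\cdot\rangle$ on $A'$, so that
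\[
\langle\eta,\bar x\rangle=\sum_iL_i|\eta_i|+\sum_ap_a.
\]
Let $(y,z)\in A$, and write $y=b+\sum_ay_a$ and $z=\sum_az_a$ with $|b_i|\le L_i$ and $(y_a,z_a)\in D_a$. Then $1-\|y_a\|\ge\frac12(1-\|y_a\|^2)\ge\frac12z_a^2$. Convexity of $q$ gives
\[
q(x-y)-q(x-\bar x)\ge\langle\eta,\bar x-y\rangle\ge\sum_ap_a(1-\|y_a\|)\ge\frac12\sum_ap_az_a^2.
\]
Fix $\xi>0$ and let $\psi_a=\min\{\xi,\xi^2/(2p_a)\}$, with $\psi_a=\xi$ if $p_a=0$. Since $|z_a|\le1$, we have $\frac12p_az_a^2\ge\xi|z_a|-\psi_a$. Consequently
\[
F(x,z)\le f(x)\min\Big\{1,\exp\Big(\sum_a\psi_a-\xi|z|\Big)\Big\}.
\]
Integrating first over $z$ and then over $x$, we get
\begin{equation}\label{eq:avg}
\frac{\int F}{\int f}\le\frac2\xi\Big(1+\sum_a\E\psi_a\Big).
\end{equation}

\emph{Step 2: $p_a$ is rarely small.}
Let $J\subset T$. Fix a point $x^0$ and $y\in A'$ with $f(x^0)=e^{-q(x^0-y)}$. If $x$ agrees with $x^0$ outside $J$, then
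\[
f(x)\ge e^{-q(x-y)}\ge f(x^0)\prod_{i\in J}e^{-(x_i-y_i)^2/(2\sigma_i^2)}.
\]
Integrate over the coordinates in $J$. It follows that their conditional density, given the other coordinates, is everywhere at most $\prod_{i\in J}(\sqrt{2\pi}\,\sigma_i)^{-1}$. In particular,
\begin{equation}\label{eq:small}
\Prob\big(|x_i|\le\sigma_i/8\text{ for all }i\in J\big)\le8^{-|J|}.
\end{equation}
For $0\le m\le r$ put $\epsilon_m=4^{-m}/1280$, and let $J$ consist of the $m+1$ nodes of $I_a$ of height at most $m$. For $i\in J$ we have $\epsilon_m\sigma_i\le1/16$ and $|\bar x_i|\le L_i+2^{h(i)}\le\sigma_i/16$. So $p_a\le\epsilon_m$ implies
\[
|x_i|\le|\bar x_i|+\epsilon_m\sigma_i^2\le\sigma_i/8\qquad(i\in J).
\]
By \eqref{eq:small}, $\Prob(p_a\le\epsilon_m)\le8^{-m-1}$.

\smallskip
\emph{Step 3: conclusion.}
Split according to whether $p_a\le\epsilon_r$, or $\epsilon_m<p_a\le\epsilon_{m-1}$ for some $1\le m\le r$, or $p_a>\epsilon_0$. This yields
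\[
\E\psi_a\le8^{-r-1}\xi+\frac{\xi^2}2\sum_{m=0}^r\frac{8^{-m}}{\epsilon_m}\le\frac\xi{8k}+1280\,\xi^2.
\]
The right-hand side of \eqref{eq:avg} is therefore at most $2/\xi+1/4+2560k\xi$. For $\xi=1/(36\sqrt k)$ this is less than $144\sqrt k$.
\end{proof}

With $B=tE$, the two lemmas give $\ell(A)/\ell(A+B)\ge\sqrt k/144$. Given $d\ge2$, choose the power of two $k$ with $2k\le d<4k$. Replace $A$ by $A\times[-1,1]^{d-2k}$ and $B$ by $B\times\{0\}$, which changes neither mean chord length. Taking a long segment in \eqref{eq:chord}, we arrive at the main theorem.

\begin{theorem}\label{thm:main}
For every $d\ge2$ there are unconditional zonoids $A,B\subset\R^d$ and a segment $C$ parallel to a coordinate vector $v$ such that $\ell(A)>\frac{\sqrt d}{288}\,\ell(A+B)$ and
\[
|A||A+B+C|>\frac{\sqrt d}{288}\,|A+B||A+C|.
\]
By Proposition~\ref{prop:mirror}, no such triple has a factor larger than $\sqrt{2d}$.
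\end{theorem}

By approximation, $A$ and $B$ can be taken to be zonotopes.

\section{Gaussian zonoids}

Next we allow $B$ and $C$ to be arbitrary. Cartesian products show that $c_{d+d'}\ge c_dc_{d'}$. By Fekete's lemma, $\lambda=\lim c_d^{1/d}$ exists and $c_d\le\lambda^d$ for every $d$. Our example is a Gaussian lift of the cube. It is a higher-rank relative of the spike configurations used for positive correlation in matroids \cite{HSW}.

Let $\delta_p$ be the expected absolute determinant of a $p\times p$ standard Gaussian matrix, with $\delta_0=1$. Gram--Schmidt gives $\delta_m=\prod_{j\le m}\E\chi_j$, where $\chi_j$ is the length of a standard Gaussian vector in $\R^j$. We have $\E\chi_1=\sqrt{2/\pi}$ and $(\E\chi_j)^2\ge\E\chi_{j-1}\,\E\chi_j=j-1$ for $j\ge2$. Hence
\begin{equation}\label{eq:delta}
\delta_m\ge\sqrt{m!/(2k)}\qquad(0\le m\le k,\ k\ge1).
\end{equation}

\begin{theorem}\label{thm:exp}
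$\lambda\ge13/12$.
\end{theorem}

\begin{proof}
Fix $k\ge1$ and $p\ge0$, and let $G$ be a standard Gaussian vector in $\R^p$. Let $A\subset\R^k\times\R^p$ be generated by the sum of the laws of $(e_1,G),\dots,(e_k,G)$. For an $m\times k$ matrix $Y$ of rank $m$, let $A_Y=(Y\oplus I_p)A$.

Apply \eqref{eq:vol} to $A_Y$, and consider a term in which the $a$-th law is used $\alpha_a$ times. The first $m$ rows of the matrix are deterministic, with Gram matrix $Y\operatorname{diag}(\alpha)Y^T$. The other $p$ rows are independent standard Gaussian vectors. Projecting these onto the orthogonal complement of the first $m$ rows gives
\begin{equation}\label{eq:AY}
|A_Y|=\delta_p\sum_{|\alpha|=m+p}\frac{\sqrt{\det(Y\operatorname{diag}(\alpha)Y^T)}}{\alpha!},
\end{equation}
where $\alpha$ runs over $\mathbb Z_{\ge0}^k$, $|\alpha|=\sum_a\alpha_a$ and $\alpha!=\prod_a\alpha_a!$. In particular,
\[
|A|=\delta_pW_p,\qquad W_p:=\sum_{|\alpha|=k+p}\ \prod_{a=1}^k\frac{\sqrt{\alpha_a}}{\alpha_a!}.
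\]
Take $U=\{0\}\times\R^p$ and $V=\ker Y\times\{0\}$ in \eqref{eq:proj}. Then $P_{U^\perp}A=[0,1]^k$. The volumes of $P_{V^\perp}A$ and $P_{(U+V)^\perp}A$ are those of $A_Y$ and $Y[0,1]^k$, each divided by $\sqrt{\det YY^T}$. Thus
\[
|A|\,\big|Y[0,1]^k\big|\le\lambda^{k+p}\,|A_Y|.
\]
Now average over a standard Gaussian $Y$. We have $\E|Y[0,1]^k|=\binom km\delta_m$. By Cauchy--Binet, $\E\det(Y\operatorname{diag}(\alpha)Y^T)=m!\,s_m(\alpha)$, where $s_m$ is the $m$-th elementary symmetric polynomial. So Jensen's inequality, \eqref{eq:AY} and \eqref{eq:delta} give
\begin{equation}\label{eq:W}
\binom kmW_p\le\sqrt{2k}\,\lambda^{k+p}\sum_{|\alpha|=m+p}\frac{\sqrt{s_m(\alpha)}}{\alpha!}\qquad(0\le m\le k).
\end{equation}

Set $x=0.6$ and $y=0.65$, so that $y/x=13/12$. Summing the two rapidly convergent series gives
\[
S_1=\sum_{n\ge1}\frac{\sqrt n\,x^{n-1}}{n!}=1.5488\ldots,\qquad
S_2=\sum_{n\ge0}\frac{\sqrt{1+3n}\,y^n}{n!}=3.0348\ldots.
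\]
Multiply \eqref{eq:W} by $3^{m/2}y^{m+p}$, use $3^ms_m(\alpha)\le\prod_a(1+3\alpha_a)$, and drop the restriction on $|\alpha|$. After summing over $m$ we obtain
\[
(1+\sqrt3\,y)^k\,y^pW_p\le(k+1)\sqrt{2k}\,\lambda^{k+p}S_2^k.
\]
Suppose that $\lambda<y/x$. Multiply by $(x/y)^p$ and sum over $p\ge0$. Since $\sum_px^pW_p=S_1^k$, this gives
\[
\big((1+\sqrt3\,y)S_1\big)^k\le\frac{(k+1)\sqrt{2k}}{1-\lambda x/y}\,(\lambda S_2)^k.
\]
Letting $k\to\infty$, we find
\[
\lambda\ge\frac{(1+\sqrt3\,y)S_1}{S_2}>\frac{2.125\cdot1.548}{3.035}>\frac{13}{12},
\]
a contradiction.
\end{proof}

\section{Trigonometric zonoids}

Finally we return to two segments, the setting of \cite{Sko}. Let $\gamma_n(\theta)\in\R^n$ have the coordinates $\sqrt2\cos\nu\theta$ and $\sqrt2\sin\nu\theta$ for the positive numbers $\nu$ among $\frac{n-1}2,\frac{n-3}2,\dots$, together with the coordinate $1$ if $n$ is odd. Let $A_n$ be the zonoid generated by the law of $\gamma_n(\theta)$ for $\theta$ uniform in $[0,2\pi]$.

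A fixed unitary matrix maps $\gamma_n(\theta)$ to $(e^{\mathrm i\nu\theta})_\nu$, where $\nu$ runs from $-\frac{n-1}2$ to $\frac{n-1}2$ in steps of $1$. By Vandermonde's formula,
\[
|\det(\gamma_n(\theta_1),\dots,\gamma_n(\theta_n))|=\Delta(\theta):=\prod_{j<l}|e^{\mathrm i\theta_j}-e^{\mathrm i\theta_l}|.
\]
Dyson's circular integral (see \cite{FW}) states that the mean of $\Delta$ over $[0,2\pi]^n$ is $\Gamma(1+\frac n2)/\Gamma(\frac32)^n$. With \eqref{eq:vol} and the duplication formula, this gives
\begin{equation}\label{eq:dyson}
|A_n|=\frac{\Gamma(1+\frac n2)}{n!\,\Gamma(\frac32)^n}=\frac{\pi^{(1-n)/2}}{\Gamma(\frac{n+1}2)}.
\end{equation}

\begin{theorem}\label{thm:trig}
Let $d\ge4$, and let $u,v$ be the two coordinate vectors of $\R^d$ belonging to the top frequency $\nu=\frac{d-1}2$. Then
\[
\frac{|A_d|\,|P_{\{u,v\}^\perp}A_d|}{|P_{u^\perp}A_d|\,|P_{v^\perp}A_d|}=\tau_d.
\]
In particular, $c_d''\ge\tau_d$.
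\end{theorem}

\begin{proof}
We have $P_{\{u,v\}^\perp}A_d=A_{d-2}$. The two hyperplane projections are generated by the curves $(\gamma_{d-2},\sqrt2\cos\nu\theta)$ and $(\gamma_{d-2},\sqrt2\sin\nu\theta)$. Let $X$ and $Y$ be their determinants at $\theta_1,\dots,\theta_{d-1}$. Then $X+\mathrm iY$ is the determinant for the curve $(\gamma_{d-2},\sqrt2\,e^{\mathrm i\nu\theta})$. Up to a unitary change of coordinates and the factor $\sqrt2$, this curve consists of the $d-1$ consecutive frequencies $-\frac{d-3}2,\dots,\frac{d-1}2$, whose sum is $\frac{d-1}2$. Hence $|X+\mathrm iY|=\sqrt2\,\Delta(\theta)$, and adding $t$ to every $\theta_j$ multiplies $X+\mathrm iY$ by $e^{\mathrm it(d-1)/2}$.

The functions $|X|$, $|Y|$ and $\Delta$ are $2\pi$-periodic in each variable. As $t$ runs through $[0,2\pi]$, the argument of $X+\mathrm iY$ advances uniformly by a multiple of $\pi$. So the means of $|X|$ and $|Y|$ over $t$ both equal $\frac{2\sqrt2}\pi\Delta(\theta)$. By \eqref{eq:vol},
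\[
|P_{u^\perp}A_d|=|P_{v^\perp}A_d|=\frac{2\sqrt2}\pi\,|A_{d-1}|.
\]
The ratio is therefore $\frac{\pi^2}8|A_d||A_{d-2}|/|A_{d-1}|^2$, which equals $\tau_d$ by \eqref{eq:dyson}. The last claim follows from \eqref{eq:proj}.
\end{proof}

We can now quantify the failure of the related inequalities studied in \cite{FMMZ}.

\begin{corollary}\label{cor:main}
Let $d\ge4$.
\begin{itemize}
\item Local Loomis--Whitney inequality: there are a zonoid $A$ and orthonormal vectors $u,v$ with
\[
|A|\,|P_{\{u,v\}^\perp}A|=\tau_d\,|P_{u^\perp}A|\,|P_{v^\perp}A|.
\]
\item Local mixed-volume inequality: with $V(\cdot)$ denoting the mixed volume, there are a full-dimensional zonoid $A$ and non-degenerate segments $B,C$ with
\[
|A|\,V(A[d-2],B,C)=\tau_d\,\frac d{d-1}\,V(A[d-1],B)\,V(A[d-1],C).
\]
\item Projection-volume ratio: there are unconditional zonoids $A,B$ and a coordinate vector $v$ with
\[
\frac{|A+B|}{|P_{v^\perp}(A+B)|}<\frac{288}{\sqrt d}\,\frac{|A|}{|P_{v^\perp}A|}.
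\]
In this class, $288/\sqrt d$ cannot be replaced by $1/\sqrt{2d}$.
\item Volume-to-surface-area ratio: there are unconditional zonoids $A,B$ with
\[
\frac{|A+B|}{|\partial(A+B)|}<\frac{288}{\sqrt d}\,\frac{|A|}{|\partial A|}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
The first item is Theorem~\ref{thm:trig}. The second is the same statement for $B=[0,u]$ and $C=[0,v]$, because $|P_{u^\perp}A|=d\,V(A[d-1],B)$ and $|P_{\{u,v\}^\perp}A|=d(d-1)V(A[d-2],B,C)$. The third combines Theorem~\ref{thm:main} and Proposition~\ref{prop:mirror}.

For the fourth, let $M_\epsilon$ multiply the $v$-coordinate by $\epsilon$. Every convex body $K$ satisfies $|M_\epsilon K|=\epsilon|K|$, and $|\partial M_\epsilon K|\to2|P_{v^\perp}K|$ as $\epsilon\to0$. So $M_\epsilon A$ and $M_\epsilon B$ have the required property when $A,B$ are as in the third item and $\epsilon$ is small.
\end{proof}

\end{document}
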